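\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\EndProof}{\hspace{\stretch{1}} $\Box$\medskip}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}

\title{A short proof of the non-existence of graphs of defect $2$\\ with degree and diameter at least $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A graph of maximum degree $\D$ and diameter $D$ has at most $\M(\D,D)$ vertices, where $\M(\D,D)$ is the Moore bound. If it has exactly $\M(\D,D)-2$ vertices, it is called a {\it graph of defect $2$}, or a $(\D,D,-2)$-graph.

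\noindent Feria-Pur\'on, Miller and Pineda-Villavicencio proved that no such graph has even $\D\ge4$ and $D\ge4$. We give a short, self-contained proof of their theorem. Starting from the fact that the defect matrix commutes with the adjacency matrix, we show that each cycle of the defect graph has length dividing $4$. The order is therefore even, and so $\D$ is odd.

\noindent One further count excludes odd $\D$ too. Thus there are no $(\D,D,-2)$-graphs with $\D\ge4$ and $D\ge4$, as the same authors conjectured.
\end{abstract}

\noindent\textbf{Keywords:} Degree/diameter problem, Moore bound, defect, repeat, defect matrix.

\noindent\textbf{AMS Subject Classification:} 05C35, 05C50, 05C75.

\section{Introduction}

How many vertices can a graph have if its maximum degree is $\D$ and its diameter is $D$? Determining this number $\N(\D,D)$ is the {\it degree/diameter problem}. Counting vertices by their distance from a fixed vertex shows that $\N(\D,D)$ is at most the {\it Moore bound}
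\[
\M(\D,D)=1+\D\left(1+(\D-1)+\dots+(\D-1)^{D-1}\right).
\]
A graph with these parameters and order $\M(\D,D)-\epsilon$ is a $(\D,D,-\epsilon)$-graph, and $\epsilon$ is its {\it defect}.

For $\D\ge3$ and $D\ge3$, neither defect $0$ \cite{BI73,Da73} nor defect $1$ \cite{BI81,KT81} occurs. The cubic graphs of defect $2$ were determined by J{\o}rgensen \cite{Jo92}. For larger degrees, the main general result is that of Feria-Pur\'on, Miller and Pineda-Villavicencio \cite[Theorem 5.2]{FMP}: {\it there are no $(\D,D,-2)$-graphs with even $\D\ge4$ and $D\ge4$}. They also excluded various odd degrees, and conjectured that all of them can be excluded. Later, Miller \cite{Mi11} ruled out graphs with cyclic defect for $D\ge3$, and Garbe \cite{Ga15} used eigenvalues to treat further cases, including odd degree and diameter $4$. Garbe \cite{Ga26} has recently shown that for $D=3$ and $D=5$ the least possible defect tends to infinity with $\D$.

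The proof in \cite{FMP}, the only one we know of for the even degree theorem, builds on methods of \cite{FP10}. It begins with J{\o}rgensen's division of the vertices into three types, proves two saturating lemmas, and constructs a ``repeat cycle'' for suitable $2D$-cycles. Three separate arguments then eliminate $(2D-1)$-cycles, triples of independent $D$-paths with common ends, and pairs of $2D$-cycles that share a $(D-1)$-path. Finally, the $2D$-cycles are paired off and counted.

We give a shorter proof, which needs neither the classification of vertices nor any analysis of how cycles intersect. A matrix identity takes the place of the saturating lemmas. The three configurations are covered by one notion, that of a {\it tight path}, and by one argument. The conclusion is that the vertex set splits into sets of even size, which is impossible when $\D$ is even. The proof is complete at Theorem \ref{theo:even} and uses no outside result. In the remainder of Section \ref{sec:main} we recover the girth theorem of \cite{FMP} and settle odd degrees, which to our knowledge had remained open.

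Several ingredients come from earlier work. The defect matrix, the defect graph and the commutation relation can be found in Delorme and Pineda-Villavicencio \cite{DP10}. Propositions \ref{prop:matrix} and \ref{prop:walks} are known \cite{Jo92,DP10}, and we include their proofs for completeness. The simplest case of Lemma \ref{lem:shift} is the neighborhood property of repeats; see \cite{MS08}, and \cite{BMP98} for digraphs. Two ideas are adapted from \cite{FMP}. One is that the other repeats of the vertices of a $2D$-cycle tend to form a second $2D$-cycle, which gives $4$-cycles of repeats (the Repeat Cycle Lemma and Handy Corollary there; see also \cite{Mi11}). The other is to reach a contradiction by following the repeats of a vertex just outside an unwanted configuration. For odd degrees we use that an involution reverses the unique short path from a vertex to its image, a device familiar from the study of Moore graphs (compare \cite{As71}).

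\section{Known $(\D,D,-2)$-graphs}

Five graphs of defect $2$ with $\D\ge3$ and $D\ge2$ are known: two with $(\D,D)=(3,2)$, and one each with $(\D,D)=(4,2)$, $(5,2)$ and $(3,3)$. Their defect graphs, defined in Section \ref{sec:prelim}, are listed in \cite{DP10}. Each contains a cycle whose length does not divide $4$. For example, that of the $(3,3,-2)$-graph consists of four $5$-cycles. So Proposition \ref{prop:period} below does need restrictions on the parameters.

\section{Notation and Terminology}

Graphs are finite and simple, except that the defect graph may have double edges. We write $x\sim y$ for adjacency. A walk is {\it reduced} if it never traverses an edge and then immediately returns along it. Cancelling such a pair of steps shortens a walk by $2$.

Throughout Sections \ref{sec:prelim} and \ref{sec:main}, $\G$ is a hypothetical $(d,D,-2)$-graph with $d\ge4$ and $D\ge4$. Its adjacency matrix is $A$, and its order is
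\begin{equation}\label{eq:n}
n=d\left(1+(d-1)+\dots+(d-1)^{D-1}\right)-1.
\end{equation}
The identity matrix and the all-ones matrix are denoted by $I$ and $J$. As in \cite{FMP}, a cycle of $\G$ is {\it short} if its length is at most $2D$. An edge is {\it short} if it lies on a short cycle.

\section{Preliminary Results}
\label{sec:prelim}

Define the {\it defect matrix} $B$ by letting $B(x,y)+1$ be the number of reduced walks of length at most $D$ from $x$ to $y$.

\begin{proposition}\label{prop:matrix}
The graph $\G$ is $d$-regular. The matrix $B$ is symmetric and non-negative, has row sums $2$, and commutes with $A$.
\end{proposition}

\pr Counting from a vertex of degree less than $d$ would give $n\le\M(d,D)-\sum_{i=0}^{D-1}(d-1)^i<\M(d,D)-2$. So $\G$ is regular, and exactly $\M(d,D)=n+2$ reduced walks of length at most $D$ start at each vertex. They reach every vertex, so $B$ is non-negative with row sums $2$. Reversing walks shows that $B$ is symmetric.

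The matrices $F_i$ counting reduced walks of length $i$ are polynomials in $A$, since $F_0=I$, $F_1=A$, $F_2=A^2-dI$ and $F_{i+1}=AF_i-(d-1)F_{i-1}$ for $i\ge2$. As $AJ=JA$, the matrix $B=F_0+\dots+F_D-J$ commutes with $A$. \EndProof

We call $y$ a {\it repeat} of $x$ if $B(x,y)>0$, and we always count it with multiplicity $B(x,y)$. Thus every vertex has two repeats, which may coincide. Walking $D$ steps along a short cycle leads from a vertex to one of its repeats.

\begin{proposition}\label{prop:walks}
\begin{itemize}
\item[$(i)$] Between two vertices there is at most one reduced walk of length at most $D-1$. Hence $\G$ has girth at least $2D-1$, reduced walks of length at most $D$ are paths, and $B$ has zero diagonal.
\item[$(ii)$] Every walk of length at most $D$ from a vertex to one of its repeats is a path contained in a short cycle.
\end{itemize}
\end{proposition}

\pr $(i)$ Suppose there are two such walks from $x$ to $y$, and let $u\sim y$. Append the edge $yu$ to each, cancelling if necessary. This operation is invertible, so it gives two reduced walks of length at most $D$ from $x$ to $u$. All $d>2$ neighbors of $y$ are then repeats of $x$, which is impossible. The other assertions follow, as a cycle of length at most $2D-2$ splits into two paths of length at most $D-1$.

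$(ii)$ A vertex $x$ and a repeat $y$ of $x$ are joined by at least two paths of length at most $D$. By $(i)$, no two of these share an inner vertex, so any two form a short cycle. By the girth bound, all of them have length at least $D-1$. Hence $x$ and $y$ are at distance at least $D-1$, and a walk of length at most $D$ between them admits no cancellation. It is therefore one of these paths. \EndProof

The {\it defect graph} is the multigraph with adjacency matrix $B$. It is a disjoint union of cycles, a double edge being a cycle of length $2$. The {\it period} of a vertex $x$ is the length of its cycle in the defect graph. We write
\[
\dots,\ x_{-2},\ x_{-1},\ x_0=x,\ x_1,\ x_2,\ \dots
\]
for the periodic sequence obtained by going round that cycle in either direction. So the repeats of $x_i$ are $x_{i-1}$ and $x_{i+1}$. We call $x$ {\it ordinary} if its period divides $4$, that is, if $x_4=x_0$, and {\it exceptional} otherwise. If $x$ is exceptional, then so is every $x_i$.

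\begin{lemma}[Shift Lemma]\label{lem:shift}
Let $x$ and $y$ be vertices of $\G$.
\begin{itemize}
\item[$(i)$] The number of repeats of $x$ adjacent to $y$ equals the number of repeats of $y$ adjacent to $x$.
\item[$(ii)$] If a walk of length $\ell$ joins $x$ to $y$, then for every $k$ a walk of length $\ell$ joins $x_k$ to $y_k$ or to $y_{-k}$.
\end{itemize}
\end{lemma}

\pr Part $(i)$ says that $AB$ is symmetric, which holds because $A$ and $B$ are symmetric and commute.

For $(ii)$ we may assume $k\ge0$. Put $B_0=2I$, $B_1=B$ and $B_{k+1}=BB_k-B_{k-1}$. By induction, the column of $B_k$ indexed by a vertex $u$ is the sum of the unit vectors at $u_k$ and $u_{-k}$. Since $B_k$ is non-negative and commutes with $A$,
\[
A^\ell(x_k,y_k)+A^\ell(x_k,y_{-k})=(A^\ell B_k)(x_k,y)=(B_kA^\ell)(x_k,y)\ge B_k(x_k,x)\,A^\ell(x,y)>0,
\]
as required. \EndProof

\subsection{Tight Paths}

A path of length $D-1$ is {\it tight} if each of its ends is within distance $1$ of both repeats of the other end.

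\begin{lemma}[Tight Path Lemma]\label{lem:tight}
Every exceptional vertex lies on a tight path.
\end{lemma}

\pr Suppose $x$ lies on no tight path. We show that $x$ is ordinary. By Proposition \ref{prop:walks}, $x$ lies on a short cycle $C=c^0c^1c^2\ldots$, where $c^0=x$ and superscripts are read modulo the length of $C$. If that length were $2D-1$, the repeats of each $c^i$ would be $c^{i+D-1}$ and $c^{i+D}$, and the path $c^0c^1\ldots c^{D-1}$ would be tight. So $C$ has length $2D$. One repeat of $c^i$ is then $c^{i+D}$. Call the other one $b^i$.

Let $0\le i\le D-1$. If $b^i$ were adjacent to $c^{i+D+1}$, then both repeats of $c^i$ would be adjacent to $c^{i+D+1}$. By Lemma \ref{lem:shift}$(i)$, the path $c^ic^{i-1}\ldots c^{i-D+1}$, which ends at $c^{i+D+1}$ and contains $x$, would be tight. Hence $b^i\not\sim c^{i+D+1}$.

By Lemma \ref{lem:shift}$(ii)$, however, $b^i$ is adjacent to some repeat of $c^{i+1}$. So it is adjacent to exactly one, namely $b^{i+1}$. By Lemma \ref{lem:shift}$(i)$, exactly one repeat of $b^i$ is adjacent to $c^{i+1}$. This repeat is $c^i$, so $c^{i+2}$ is not a repeat of $b^i$. We have shown that
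\[
b^i\sim b^{i+1}\quad\text{and}\quad b^i\ne b^{i+2}\qquad(0\le i\le D-1).
\]
Thus $b^0b^1\ldots b^D$ is a reduced walk and $b^{D-1}\ne b^{D+1}$. Reversing $C$, we see that $b^0b^{-1}\ldots b^{-D}$ is also a reduced walk. Both walks end at $b^D$, and they enter it from the different vertices $b^{D-1}$ and $b^{D+1}$. Therefore $b^D$ is a repeat of $b^0$.

Choose the direction in which $x_1=c^D$. Then $x_{-1}=b^0$ and $x_2=b^D$. So $x_2$ is a repeat of $x_{-1}$, that is, $x_2=x_0$ or $x_2=x_{-2}$. In both cases $x$ is ordinary. \EndProof

\begin{lemma}\label{lem:props}
Let $x$ be a vertex of a tight path $P$.
\begin{itemize}
\item[$(i)$] The two repeats of $x$ are joined by a walk of at most $2D-4$ edges, all short. If $x$ is an end of $P$, at most $2$ edges are needed.
\item[$(ii)$] Some edge at $x$ is not short.
\item[$(iii)$] If $x$ is exceptional, then so is an end of $P$.
\end{itemize}
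\end{lemma}

\pr Let $v$ and $z$ be the ends of $P$, named so that $x$ is $j\le(D-1)/2$ steps from $v$. By Lemma \ref{lem:shift}$(ii)$, each repeat of $x$ is within distance $j$ of a repeat of $v$, and hence within distance $j+1$ of $z$. So we can walk from $x$ to either of its repeats by following $P$ to $z$, which takes $D-1-j\ge1$ steps, and then taking at most $j+1$ more steps. By Proposition \ref{prop:walks}$(ii)$, these two walks are paths consisting of short edges.

$(i)$ The parts of these paths beyond $z$ join the two repeats by at most $2(j+1)$ short edges. As $D\ge4$, we have $j+1\le\lceil D/2\rceil\le D-2$. If $x$ is an end of $P$, then $j=0$.

$(ii)$ Every short edge at $x$ begins a path of length at most $D$ from $x$ to a repeat of $x$. If the two repeats coincide, there are three such paths. Otherwise there are four, and the two constructed above begin with the same edge. Either way, at most three of the $d\ge4$ edges at $x$ are short.

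$(iii)$ Suppose $v$ and $z$ are ordinary, so that $v_{\pm4}=v$ and $z_{\pm4}=z$. By Lemma \ref{lem:shift}$(ii)$, there is a walk of length $D-1$ from $v$ to $z$ that is at $x_4$ after $j$ steps. By Proposition \ref{prop:walks}$(i)$, this walk reduces to $P$. Having the same length as $P$, it equals $P$. Hence $x_4=x$. \EndProof

\section{Main Results}
\label{sec:main}

\subsection{Non-existence for even degree}

\begin{proposition}\label{prop:period}
Every vertex of $\G$ has period $2$ or $4$.
\end{proposition}

\pr Suppose some vertex is exceptional. By Lemmas \ref{lem:tight} and \ref{lem:props}$(iii)$, some tight path has an exceptional end. Call this end $w_1$, and its repeats $w_0$ and $w_2$. All the $w_i$ are exceptional. In particular, $w_2\ne w_0$ and $w_4\ne w_0$, and every $w_i$ lies on a tight path.

By Lemma \ref{lem:props}$(ii)$, there is an edge $e=w_0y$ that is not short. We shall find a walk from $w_0$ to $y$ of length at most $2D-1$ that avoids $e$. This puts $e$ on a short cycle, which is a contradiction.

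By Lemma \ref{lem:props}$(i)$ applied to $w_1$, we can go from $w_0$ to $w_2$ along at most $2$ short edges. If $w_2=y$ we are done, so assume $w_2\ne y$. It remains to go from $w_2$ to $y$ in at most $2D-3$ steps without using $e$.

{\it Suppose $y$ is exceptional.} By Lemma \ref{lem:shift}$(ii)$, we may choose the direction so that $w_2\sim y_2$. This edge is not $e$, since $w_2$ is not an end of $e$. The vertex $y_1$ is exceptional, so by Lemmas \ref{lem:tight} and \ref{lem:props}$(i)$ we can continue from $y_2$ to $y_0=y$ along at most $2D-4$ short edges.

{\it Suppose $y$ is ordinary.} By Lemma \ref{lem:props}$(i)$ applied to $w_3$, we can go from $w_2$ to $w_4$ along at most $2D-4$ short edges. By Lemma \ref{lem:shift}$(ii)$, $w_4$ is adjacent to $y_{\pm4}=y$. This last edge is not $e$, since $w_4\ne w_0$. \EndProof

\begin{theorem}[{\cite[Theorem 5.2]{FMP}}]\label{theo:even}
If $d\ge4$ is even and $D\ge4$, then no $(d,D,-2)$-graph exists.
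\end{theorem}

\pr By Proposition \ref{prop:period}, the cycles of the defect graph partition the vertices into sets of even size, so $n$ is even. But \eqref{eq:n} shows that $n$ is odd when $d$ is even. \EndProof

\subsection{The girth and the defect graph}

The first assertion of the next corollary is \cite[Theorem 5.1]{FMP}.

\begin{corollary}\label{cor:girth}
The graph $\G$ has girth $2D$, and every vertex has period $4$.
\end{corollary}

\pr On a $(2D-1)$-cycle, the repeats of a vertex lie $D$ steps away in the two directions. Since $\gcd(D,2D-1)=1$, the vertices of such a cycle would have period $2D-1$, contrary to Proposition \ref{prop:period}. By Proposition \ref{prop:walks}, the girth is therefore $2D$.

If $x$ had period $2$, there would be three independent paths $xa\ldots a'x_1$, $xb\ldots b'x_1$ and $xc\ldots c'x_1$, each of length $D$. Then $ab'ca'bc'$ would be a $6$-cycle of the defect graph, again contrary to Proposition \ref{prop:period}. \EndProof

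\subsection{Non-existence for arbitrary degree}

\begin{theorem}\label{theo:all}
If $d\ge4$ and $D\ge4$, then no $(d,D,-2)$-graph exists.
\end{theorem}

\pr By Corollary \ref{cor:girth}, the rule $\sigma(x)=x_2=x_{-2}$ defines an involution without fixed points, and $\sigma(x)$ is never a repeat of $x$. The permutation matrix of $\sigma$ is $\frac12(B^2-2I)$, which commutes with $A$. So $\sigma$ is an automorphism of $\G$. Put
\[
q=d-1,\qquad r=\lfloor (D-1)/2\rfloor,\qquad s=1+q+\dots+q^r.
\]

{\bf Claim 1.} $s$ divides $n$.

{\bf Proof of Claim 1.} For each vertex $x$ there is exactly one path of length at most $D$ from $x$ to $\sigma(x)$. By uniqueness, $\sigma$ reverses this path. As $\sigma$ fixes no vertex, the path has odd length, and its middle edge has the form $u\sigma(u)$, where $u$ is the end nearer to $x$. The part of the path from $u$ back to $x$ is a reduced walk $Q$ of length at most $r$ that does not begin with the edge $u\sigma(u)$.

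Conversely, take any vertex $u$ with $u\sim\sigma(u)$ and any such walk $Q$ from $u$, and let $x$ be the last vertex of $Q$. The reverse of $Q$, the edge $u\sigma(u)$ and the walk $\sigma(Q)$ together form a reduced walk of length at most $2r+1\le D$ from $x$ to $\sigma(x)$. So the vertices $x$ correspond bijectively to the pairs $(u,Q)$. There are exactly $s$ walks $Q$ for each $u$, and the claim follows.

\medskip
Let $t=1+q+\dots+q^{2r+1}=s(1+q^{r+1})$. If $D=2r+2$, then \eqref{eq:n} reads $n=(q+1)t-1$. So $s$ divides $1$, although $s\ge1+q$. If $D=2r+1$, then \eqref{eq:n} gives
\[
qn=(q+1)(t-1)-q=(q+1)t-(2q+1),
\]
so $s$ divides $2q+1$. But now $r\ge2$, and hence $s\ge1+q+q^2>2q+1$. Both cases are impossible. \EndProof

\section{Conclusions}

The even degree theorem of \cite{FMP} follows by parity once the cycle lengths of the defect graph are known. The same information yields Theorem \ref{theo:all}, which is the first of the two conjectures at the end of \cite{FMP}.

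For Theorem \ref{theo:even}, the full strength of the hypotheses is needed only in Lemma \ref{lem:props}: part $(i)$ requires $D\ge4$, and part $(ii)$ requires $d\ge4$. The argument does not cover diameters $2$ and $3$. In particular, it does not replace the separate proof in \cite{FMP} that there is no $(4,3,-2)$-graph.

\subsection{Remarks on the upper bound for $\N(\D,D)$}

The second conjecture of \cite{FMP} is the odd case of the following statement.

\begin{corollary}
Let $\D\ge4$ and $D\ge4$. Then $\N(\D,D)\le\M(\D,D)-3$. If $\D$ is odd, then $\N(\D,D)\le\M(\D,D)-4$.
\end{corollary}

\pr For these parameters there are no graphs of defect $0$ \cite{BI73,Da73}, of defect $1$ \cite{BI81,KT81}, or of defect $2$ (Theorem \ref{theo:all}). As observed in \cite{FMP}, defect $3$ is impossible for odd $\D$. Indeed, such a graph would be $\D$-regular by the count in Proposition \ref{prop:matrix}, while its order $\M(\D,D)-3$ would be odd. \EndProof

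\begin{thebibliography}{99}

\bibitem{As71}
M.~Aschbacher, \emph{The nonexistence of rank three permutation groups of degree 3250 and subdegree 57}, Journal of Algebra \textbf{19} (1971), 538--540.

\bibitem{BI73}
E.~Bannai and T.~Ito, \emph{On finite Moore graphs}, Journal of the Faculty of Science, University of Tokyo, Section IA \textbf{20} (1973), 191--208.

\bibitem{BI81}
E.~Bannai and T.~Ito, \emph{Regular graphs with excess one}, Discrete Mathematics \textbf{37} (1981), 147--158.

\bibitem{BMP98}
E.~T. Baskoro, M.~Miller and J.~Plesn\'{\i}k, \emph{On the structure of digraphs with order close to the Moore bound}, Graphs and Combinatorics \textbf{14} (1998), 109--119.

\bibitem{Da73}
R.~M. Damerell, \emph{On Moore graphs}, Mathematical Proceedings of the Cambridge Philosophical Society \textbf{74} (1973), 227--236.

\bibitem{DP10}
C.~Delorme and G.~Pineda-Villavicencio, \emph{On graphs with cyclic defect or excess}, Electronic Journal of Combinatorics \textbf{17} (2010), R143.

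\bibitem{FMP}
R.~Feria-Pur\'on, M.~Miller and G.~Pineda-Villavicencio, \emph{On graphs of defect at most 2}, Discrete Applied Mathematics \textbf{159} (2011), 1331--1344. Numbering follows arXiv:1010.5658.

\bibitem{FP10}
R.~Feria-Pur\'on and G.~Pineda-Villavicencio, \emph{On bipartite graphs of defect at most 4}, arXiv:1010.5651 (2010).

\bibitem{Ga15}
F.~Garbe, \emph{On graphs with excess or defect 2}, Discrete Applied Mathematics \textbf{180} (2015), 81--88.

\bibitem{Ga26}
F.~Garbe, \emph{An improved Moore bound for girths seven and eleven}, arXiv:2611.26037 (2026).

\bibitem{Jo92}
L.~K. J{\o}rgensen, \emph{Diameters of cubic graphs}, Discrete Applied Mathematics \textbf{37/38} (1992), 347--351.

\bibitem{KT81}
K.~Kurosawa and S.~Tsujii, \emph{Considerations on diameter of communication networks}, Electronics and Communications in Japan \textbf{64A} (1981), no.~4, 37--45.

\bibitem{Mi11}
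M.~Miller, \emph{Nonexistence of graphs with cyclic defect}, Electronic Journal of Combinatorics \textbf{18} (2011), P71.

\bibitem{MS08}
M.~Miller and R.~Simanjuntak, \emph{Graphs of order two less than the Moore bound}, Discrete Mathematics \textbf{308} (2008), 2810--2821.

\end{thebibliography}
\end{document}
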